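\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathfrak F}
\newcommand{\M}{\mathcal M_\bullet}
\newcommand{\Hb}{H^{1/2}_\bullet(\Sigma)^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the solvability of Dirichlet-transmission problems for the anisotropic Navier-Stokes system in Lipschitz domains with transversal interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Kohr, Mikhailov and Wendland for the stationary anisotropic Navier-Stokes system with $L^\infty$ coefficients, prescribed divergence, and jumps across a transversal interface in a bounded Lipschitz domain of $\R^n$, $n=2,3$. First, we derive the Leray-Hopf inequality from the Hahn-Banach theorem and the one-dimensional Hardy inequality, without vector potentials, regularized distances or cut-off functions. Then one estimate for an Oseen problem gives both existence and uniqueness. The incompressible result for large data and the compressible result for small data become cases of a single statement, in which only the divergence and the velocity jump have to be small for a solution to exist.

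\smallskip\noindent
{\bf Keywords} Anisotropic Navier-Stokes system $\cdot$ Dirichlet-transmission problem $\cdot$ Leray-Hopf inequality $\cdot$ duality $\cdot$ Lipschitz domains

\smallskip\noindent
{\bf Mathematics Subject Classification} 35Q30 $\cdot$ 35J57 $\cdot$ 46E35 $\cdot$ 76D03
\end{abstract}

\section{Introduction}

Since the work of Leray \cite{Leray}, non-homogeneous problems for the stationary Navier-Stokes system have been solved by subtracting an extension of the data and estimating the remainder. The main difficulty is the convective term that contains the extension (see, e.g., \cite{Galdi,GR,Temam}).

Kohr, Mikhailov and Wendland \cite{KMW} treated Dirichlet-transmission problems with a transversal interface and a viscosity tensor that is elliptic only on symmetric trace-free matrices. Their main result \cite[Theorem 7.5]{KMW} gives existence when the divergence, the velocity jump and the Dirichlet datum are small, and uniqueness under a further explicit condition. For zero divergence and zero velocity jump they obtained existence for data of any size \cite[Theorems 6.3 and 7.2]{KMW}. Each of the two cases has its own Leray-Schauder argument. The first uses the compactness of traces in $L^3$ on the interface. The second uses the Leray-Hopf inequality, which is quoted without proof.

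The usual proof of that inequality goes back to Hopf \cite{Hopf}. One writes a solenoidal extension as the curl of an $H^2$ potential and multiplies the potential by a logarithmic cut-off, built in a Lipschitz domain from a regularized distance (see \cite[Chapter IX]{Galdi}, \cite[Chapter IV]{GR} and, recently, \cite[Lemma 3.1]{NRS}). Ciuperca, Feireisl, Jai and Petrov \cite[Lemma A.1]{CFJP} gave a shorter construction, for tangential data only.

Kapitanskii and Pileckas \cite{KP} and Amick \cite{Amick} developed Leray's other method, which avoids the inequality. An unbounded sequence of solutions along a homotopy is rescaled, a solution of the Euler system is extracted, and its pressure is shown to be constant on each component of the boundary (see also \cite{KPR} and the recent work \cite{Zhang}).

In this paper we prove the above theorems of \cite{KMW} with neither Hopf's construction nor an Euler limit. First, we put the problem in variational form, essentially as in \cite{KMW}. Next, we read the Leray-Hopf inequality as a {\it density statement} and prove it by duality: an annihilating functional is a gradient $\nabla p$, and Hardy's inequality forces $p$ to be constant on the boundary. Finally, we keep all terms that are linear in the unknown inside the operator inverted by the Lax-Milgram theorem. These terms then have to be only bounded, not compact, so the interface plays no role in the fixed point argument. One Lipschitz estimate gives existence and uniqueness, without a homotopy or a Galerkin limit. No result of \cite{KMW} is used.

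Several ingredients are borrowed. The use of the Hahn-Banach theorem to approximate solenoidal fields is classical \cite[Chapter I]{Temam}. The constancy of $p$ is modelled on \cite[Lemma 4]{KP} and \cite[Theorem 2.2]{Amick}. Freezing the convecting velocity is a standard device (cf.\ \cite[Chapter IV]{GR}), and the splitting of the data into a small part and a Leray-Hopf part comes from the theory of small fluxes \cite{Finn,Galdi}. What appears to be new is the duality proof of Theorem \ref{T-density}, together with the unified statement in Theorem \ref{T-main}(i).

\section{The anisotropic Stokes operator with $L^\infty$ viscosity tensor}

Let $\Omega\subset\R^n$, $n\ge2$, be open. Repeated indices are summed, and $\E(u)$ denotes the matrix with entries $E_{j\beta}(u)=\frac12(\partial_ju_\beta+\partial_\beta u_j)$. Throughout the paper the real tensor $\A=(a_{ij}^{\alpha\beta})$ satisfies
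\[
a_{ij}^{\alpha\beta}=a_{\alpha j}^{i\beta}=a_{i\beta}^{\alpha j}\in L^\infty(\Omega),
\]
and there is $C_\A>0$ such that, almost everywhere in $\Omega$,
\begin{equation}\label{ell}
a_{ij}^{\alpha\beta}\xi_{i\alpha}\xi_{j\beta}\ge C_\A^{-1}|\xi|^2
\quad\text{for all symmetric }\xi\in\R^{n\times n}\text{ with zero trace}.
\end{equation}
We put $\|\A\|:=\max\|a_{ij}^{\alpha\beta}\|_{L^\infty(\Omega)}$ and $\mu:=\frac12C_\A^{-1}$. The Stokes operator acts on a velocity $u$ and a pressure $\pi$ by
\[
\mathcal L(u,\pi)_i:=\partial_\alpha\big(a_{ij}^{\alpha\beta}E_{j\beta}(u)\big)-\partial_i\pi .
\]

\section{Function spaces and preliminary results}

\begin{assumption}\label{geom}
The bounded Lipschitz domain $\Omega$ has connected boundary. It is the disjoint union of two Lipschitz domains $\Omega^\pm$ and a relatively open Lipschitz interface $\Sigma$ between them. The set $\partial\Sigma=\overline\Sigma\cap\partial\Omega$ is a non-empty Lipschitz manifold of dimension $n-2$, and $\Gamma^\pm:=\partial\Omega^\pm\setminus\overline\Sigma\neq\emptyset$.
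\end{assumption}

This assumption is in force from now on. We denote by $\nu$ the outward unit normal on $\partial\Omega$, by $\nu_\Sigma$ the unit normal on $\Sigma$ pointing into $\Omega^-$, and by $\|\cdot\|_r$ the norm of $L^r(\Omega)$. The functions in $L^2(\Omega)$ with zero mean form the space $L^2_0(\Omega)$. Let $\mathring H^1(\Omega)$ be the closure of $\mathcal D(\Omega)=C_0^\infty(\Omega)$ in $H^1(\Omega)$. The Hilbert spaces
\[
H:=\mathring H^1(\Omega)^n,\qquad V:=\{z\in H:\dv z=0\}
\]
carry the norm $\|\nabla z\|_2$, and $\tn{\cdot}$ is the dual norm on $H'=H^{-1}(\Omega)^n$.

\subsection{Classical results}

Besides the Riesz, Lax-Milgram and Hahn-Banach theorems, we use the following facts. Here $D$ is any bounded Lipschitz domain.
\begin{itemize}
\item[(F1)] The trace operator $\gamma_D:H^1(D)\to H^{1/2}(\partial D)$ is bounded and has a bounded linear right inverse $\gamma_D^{-1}$. For $1<r<\infty$, the space $C^\infty(\overline D)$ is dense in $W^{1,r}(D)$, the Gauss formula holds there, and the functions with zero trace form the closure of $\mathcal D(D)$ \cite[Chapter 1]{Grisvard}.
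\item[(F2)] For $n=2,3$ the embedding $H^1(D)\subset L^4(D)$ is compact \cite[Chapter II]{Galdi}.
\item[(F3)] The operator $\dv:H\to L_0^2(\Omega)$ has a bounded linear right inverse $\mathcal R$ (see \cite{Bog}, \cite[Chapter III]{Galdi}).
\item[(F4)] (Hardy) If $\eta\in C^1[0,\delta]$ and $\eta(0)=0$, then $\int_0^\delta t^{-2}\eta^2\,dt\le4\int_0^\delta(\eta')^2\,dt$.
\item[(F5)] (Schauder) A continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem 11.1]{GT}.
\end{itemize}
The next lemma is a well-known consequence of (F3).

\begin{lemma}\label{L-pressure}
If $\ell\in H'$ vanishes on $V$, there is a unique $p\in L^2_0(\Omega)$ such that $\ell(z)=\int_\Omega p\dv z\,dx$ for all $z\in H$. Moreover, $\|p\|_2\le\|\mathcal R\|\,\tn{\ell}$.
\end{lemma}
\begin{proof}
Since $z-\mathcal R\dv z\in V$, we have $\ell(z)=\ell(\mathcal R\dv z)$. So the required identity says exactly that $p$ is the Riesz representative of $\ell\circ\mathcal R$ in $L_0^2(\Omega)$.
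\end{proof}

\subsection{Sobolev spaces related to the interface}

Let $X$ be the space of fields $u$ on $\Omega$ with $u^\pm:=u|_{\Omega^\pm}\in H^1(\Omega^\pm)^n$. {\it Derivatives of such fields are always taken separately in $\Omega^+$ and $\Omega^-$.} Write $\gamma_\pm u:=\gamma_{\Omega^\pm}u^\pm$, and $[u]:=\gamma_+u-\gamma_-u$ on $\Sigma$. The Gauss formulas in $\Omega^\pm$ add up to
\begin{equation}\label{gauss}
\int_\Omega\partial_k(\eta u)\,dx=\sum_\pm\int_{\Gamma^\pm}\eta\,\nu_k\,\gamma_\pm u\,d\sigma+\int_\Sigma\eta\,(\nu_\Sigma)_k\,[u]\,d\sigma,\qquad \eta\in C^\infty(\R^n).
\end{equation}
Taking $\eta\in\mathcal D(\Omega)$, we see that $[u]=0$ implies $u\in H^1(\Omega)^n$. Conversely, if $u\in H^1(\Omega)^n$, then $[u]=0$ and $\gamma_\pm u=\gamma_\Omega u$ on $\Gamma^\pm$, by the density of smooth fields. In particular,
\begin{equation}\label{glue}
H=\{u\in X:\ [u]=0,\ \ \gamma_\pm u=0\text{ on }\Gamma^\pm\}.
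\end{equation}

Let $\mathring E^\pm$ denote extension by zero from $\Sigma$ to $\partial\Omega^\pm$. The space $\Hb$ consists of the fields $\phi\in L^2(\Sigma)^n$ for which the norm
\[
\|\phi\|_{\Hb}:=\max_\pm\|\mathring E^\pm\phi\|_{H^{1/2}(\partial\Omega^\pm)^n}
\]
of \cite[Section 5.2]{KMW} is finite. Its dual is denoted by $H^{-1/2}(\Sigma)^n$. By \eqref{glue}, the formula $\gamma_\Sigma z:=(\gamma_\pm z)|_\Sigma$ defines a bounded operator $\gamma_\Sigma:H\to\Hb$. It is onto, because the fields $z^\pm=\gamma_{\Omega^\pm}^{-1}\mathring E^\pm\phi$ form an element of $H$. Finally, $H^1_{\Gamma^\pm}(\Omega^\pm)^n$ is the space of fields in $H^1(\Omega^\pm)^n$ whose trace vanishes on $\Gamma^\pm$.

\subsection{The viscous and convective forms}

For $u,z\in X$ put $a(u,z):=\int_\Omega a_{ij}^{\alpha\beta}E_{j\beta}(u)E_{i\alpha}(z)\,dx$. Integration by parts gives $2\|\E(w)\|_2^2=\|\nabla w\|_2^2+\|\dv w\|_2^2$ for $w\in\mathcal D(\Omega)^n$, and hence for $w\in H$. By the Cauchy-Schwarz inequality and \eqref{ell},
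\begin{equation}\label{coer}
|a(u,z)|\le n^2\|\A\|\,\|\E(u)\|_2\|\E(z)\|_2,\qquad
a(w,w)\ge\mu\|\nabla w\|_2^2\quad\forall\,w\in V.
\end{equation}

For $n=2,3$ let $c_0$ and $c_1^*$ be any constants such that
\begin{equation}\label{sob}
\|z\|_4\le c_0\|\nabla z\|_2\quad\forall\,z\in H,\qquad
\|u^\pm\|_{L^4(\Omega^\pm)^n}\le c_1^*\|u^\pm\|_{H^1(\Omega^\pm)^n}\quad\forall\,u\in X,
\end{equation}
and put $b(u,v,z):=\int_\Omega((u\cdot\nabla)v)\cdot z\,dx$ for $u,v,z\in X$. For every $z\in H$ we have
\begin{align}
|b(u,v,z)|&\le c_0\|u\|_4\|\nabla v\|_2\|\nabla z\|_2 &&\text{if }u,v\in X,\label{holder}\\
b(u,v,z)&=-b(u,z,v),\quad b(u,z,z)=0 &&\text{if }u,v\in H^1(\Omega)^n,\ \dv u=0.\label{skew}
\end{align}
The first relation is H\"older's inequality. The second follows by integration by parts for $z\in\mathcal D(\Omega)^n$, and then by density.

\section{Dirichlet-transmission problem for the anisotropic Stokes system}

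\subsection{Conormal derivatives and variational formulation}

For $u\in X$, $\pi\in L^2(\Omega)$ and $\tilde f^\pm\in(H^1_{\Gamma^\pm}(\Omega^\pm)^n)'$ set
\[
r^\pm(z):=\int_{\Omega^\pm}\big(a_{ij}^{\alpha\beta}E_{j\beta}(u)E_{i\alpha}(z)-\pi\dv z\big)dx+\langle\tilde f^\pm,z\rangle,\qquad z\in H^1_{\Gamma^\pm}(\Omega^\pm)^n.
\]
The equation $\mathcal L(u,\pi)=\tilde f^\pm$ in $\Omega^\pm$ means that $r^\pm$ vanishes on $\mathcal D(\Omega^\pm)^n$. In that case $r^\pm(z)$ depends only on the trace of $z$, by (F1). The conormal derivatives in $H^{-1/2}(\Sigma)^n$ are then defined, as in \cite[Definition 5.4]{KMW}, by
\[
\langle t^\pm(u,\pi;\tilde f^\pm),\phi\rangle:=r^\pm(\gamma_{\Omega^\pm}^{-1}\mathring E^\pm\phi),\qquad\phi\in\Hb .
\]

Let $\M$ be the space of triples $d=(g,\varphi_\Sigma,\varphi)\in L^2(\Omega)\times\Hb\times H^{1/2}(\partial\Omega)^n$ such that
\begin{equation}\label{compat}
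\int_\Omega g\,dx=\int_{\partial\Omega}\varphi\cdot\nu\,d\sigma+\int_\Sigma\varphi_\Sigma\cdot\nu_\Sigma\,d\sigma ,
\end{equation}
with the norm
\[
\|d\|:=\|g\|_{L^2(\Omega^+)}+\|g\|_{L^2(\Omega^-)}+\|\varphi_\Sigma\|_{\Hb}+\|\varphi\|_{H^{1/2}(\partial\Omega)^n}.
\]
Given the data
\begin{equation}\label{data}
d\in\M,\qquad\tilde f^\pm\in(H^1_{\Gamma^\pm}(\Omega^\pm)^n)',\qquad\psi_\Sigma\in H^{-1/2}(\Sigma)^n,
\end{equation}
the linear problem is to find $(u,\pi)\in X\times L^2(\Omega)/\R$ such that
\begin{gather}
\dv u=g\ \text{ in }\Omega^\pm,\qquad[u]=\varphi_\Sigma\ \text{ on }\Sigma,\qquad\gamma_\pm u=\varphi\ \text{ on }\Gamma^\pm,\label{kin}\\
\mathcal L(u,\pi)=\tilde f^\pm\ \text{ in }\Omega^\pm,\qquad t^+(u,\pi;\tilde f^+)+t^-(u,\pi;\tilde f^-)=\psi_\Sigma\ \text{ on }\Sigma.\label{dyn}
\end{gather}
Define $\F\in H'$ by
$\langle\F,z\rangle:=\langle\psi_\Sigma,\gamma_\Sigma z\rangle-\langle\tilde f^+,z^+\rangle-\langle\tilde f^-,z^-\rangle$.

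\begin{lemma}\label{L-weak}
Conditions \eqref{dyn} hold if and only if
\begin{equation}\label{weak}
a(u,z)-\int_\Omega\pi\dv z\,dx=\langle\F,z\rangle\qquad\forall\,z\in H.
\end{equation}
\end{lemma}
\begin{proof}
Identity \eqref{weak} reads $r^+(z^+)+r^-(z^-)=\langle\psi_\Sigma,\gamma_\Sigma z\rangle$. For $z\in\mathcal D(\Omega^\pm)^n$ this is the differential equation in $\Omega^\pm$. When both equations hold, the left-hand side equals $\langle t^++t^-,\gamma_\Sigma z\rangle$ for all $z\in H$. The claim follows because $\gamma_\Sigma$ is onto.
\end{proof}

\subsection{Lifting of the data and well-posedness}

A field in $X$ satisfying \eqref{kin} is called a {\it lifting} of $d$. If $v$ is one lifting, then by \eqref{glue} the set of all liftings is $v+V$. The following construction is a variant of that in \cite[Lemma 5.7]{KMW}.

\begin{lemma}\label{L-lift}
There is a constant $C_\Sigma=C_\Sigma(\Omega^+,\Omega^-,n)$ such that every $d\in\M$ has a lifting $v$ with
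\begin{gather}
\|v^\pm\|_{H^1(\Omega^\pm)^n}\le C_\Sigma\|d\|,\label{lift1}\\
|a(v,z)|\le\|\A\|\,C_\Sigma\|d\|\,\|\nabla z\|_2\qquad\forall\,z\in V.\label{lift2}
\end{gather}
\end{lemma}
\begin{proof}
Let $v_1$ equal $\gamma_\Omega^{-1}\varphi+\gamma_{\Omega^+}^{-1}\mathring E^+\varphi_\Sigma$ in $\Omega^+$ and $\gamma_\Omega^{-1}\varphi$ in $\Omega^-$. This field has the required jump and boundary values. By \eqref{gauss} with $\eta=1$ and by \eqref{compat}, $g-\dv v_1\in L^2_0(\Omega)$. Hence $v:=v_1+\mathcal R(g-\dv v_1)$ is a lifting. All operators involved are bounded, so \eqref{lift1} holds with some constant $C$. Since $\|\E(v)\|_2\le\sqrt2\,C\|d\|$ and $\|\E(z)\|_2=\|\nabla z\|_2/\sqrt2$ on $V$, estimate \eqref{coer} shows that $C_\Sigma=n^2C$ serves in both inequalities.
\end{proof}

These lemmas already settle the linear problem (cf.\ \cite[Theorem 5.8]{KMW}).

\begin{theorem}
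For $n\ge2$ and all data \eqref{data}, problem \eqref{kin}, \eqref{dyn} has a unique solution in $X\times L^2(\Omega)/\R$, which depends continuously on the data.
\end{theorem}
\begin{proof}
With $v$ from Lemma \ref{L-lift}, the Lax-Milgram theorem gives a unique $w\in V$ such that $a(v+w,z)=\langle\F,z\rangle$ for all $z\in V$. Lemma \ref{L-pressure} gives the unique pressure for which $u=v+w$ satisfies \eqref{weak}. Each of $v,w,\pi$ is bounded by a constant times the norm of the data.
\end{proof}

\section{The Leray-Hopf inequality in a bounded Lipschitz domain}

From now on $n\in\{2,3\}$. In this section we use only that $\Omega$ is a bounded Lipschitz domain with connected boundary. For $h\in L^4(\Omega)^n$ define the seminorm
\[
N(h):=\sup\big\{\big\||h|\,|w|\big\|_2:\ w\in\mathcal D(\Omega)^n,\ \|\nabla w\|_2\le1\big\}.
\]
By H\"older's inequality, $N(h)\le c_0\|h\|_4$. By density, $\||h|\,|w|\|_2\le N(h)\|\nabla w\|_2$ for all $w\in H$. Thus \eqref{skew} gives
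\begin{equation}\label{LH}
|b(w,h,w)|=|b(w,w,h)|\le N(h)\|\nabla w\|_2^2\qquad\forall\,h\in H^1(\Omega)^n,\ w\in V.
\end{equation}
Subtracting an element of $V$ from $h$ changes neither its trace nor its divergence. So the Leray-Hopf inequality \cite[Lemma 6.2]{KMW} follows from \eqref{LH} and the next theorem, applied to any solenoidal extension of the boundary datum.

\begin{theorem}\label{T-density}
If $h\in L^4(\Omega)^n$ and $\dv h=0$ in $\mathcal D'(\Omega)$, then $\inf_{z\in V}N(h-z)=0$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be a linear functional on $L^4(\Omega)^n$ with $|\Lambda|\le N$ and $\Lambda|_V=0$. By the Hahn-Banach theorem it suffices to show that $\Lambda(h)=0$.

Since $N\le c_0\|\cdot\|_4$, the functional $\Lambda$ is represented by a field in $L^{4/3}(\Omega)^n$. By Lemma \ref{L-pressure} this field is the gradient of an $L^2$ function. Thus
\[
\Lambda(k)=\int_\Omega\nabla p\cdot k\,dx\quad\forall\,k\in L^4(\Omega)^n,\qquad\text{with }p\in W^{1,4/3}(\Omega).
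\]

We claim that $p$ has constant trace. In suitable Cartesian coordinates, a neighbourhood in $\partial\Omega$ of any given boundary point is the graph of a Lipschitz function $\zeta$ over an open ball $B\subset\R^{n-1}$, and for some $\delta>0$
\[
G:=\{(y,\zeta(y)+t):\ y\in B,\ 0<t<\delta\}\subset\Omega .
\]
Applying (F4) on vertical segments, we get $\int_Gt^{-2}|w|^2dx\le4\|\nabla w\|_2^2$ for $w\in\mathcal D(\Omega)^n$. For $s>0$ let $k_s:=(t+s)^{-1}\nabla p/|\nabla p|$ on $G\cap\{\nabla p\ne0\}$, and $k_s:=0$ elsewhere. Then $k_s$ is bounded and $\Lambda(k_s)\le N(k_s)\le2$. Letting $s\downarrow0$, we obtain by monotone convergence
\begin{equation}\label{weight}
\int_G\frac{|\nabla p|}{t}\,dx\le2 .
\end{equation}
The map $(y,t)\mapsto(y,\zeta(y)+t)$ is bi-Lipschitz and preserves measure. Therefore the function $q(y,t):=p(y,\zeta(y)+t)$ lies in $W^{1,4/3}(B\times(0,\delta))$, and $|\nabla q|/t$ is integrable by \eqref{weight}. Let $q_0$ be the trace of $q$ at $t=0$, and let $q_s:=s^{-1}\int_0^sq(\cdot,t)\,dt$. As $s\downarrow0$,
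\[
\|q_s-q_0\|_{L^1(B)}\le\int_0^s\!\!\int_B|\partial_tq|\,dy\,dt\to0,\qquad
\|\nabla q_s\|_{L^1(B)}\le\int_0^s\!\!\int_B\frac{|\nabla_yq|}{t}\,dy\,dt\to0 .
\]
Hence $\nabla q_0=0$ in $\mathcal D'(B)$. The trace of $p$ is thus locally constant, and it equals a single constant $c$ because $\partial\Omega$ is connected.

By (F1), $p-c$ is the limit in $W^{1,4/3}(\Omega)$ of functions $p_j\in\mathcal D(\Omega)$. Since $\dv h=0$, we conclude that $\Lambda(h)=\lim_j\int_\Omega\nabla p_j\cdot h\,dx=0$.
\end{proof}

\begin{remark}
The connectedness of $\partial\Omega$, which is also assumed in \cite{KMW}, cannot be dropped \cite{Takeshita}. Unlike Hopf's construction, the proof gives no bound on $\|\nabla z\|_2$ in terms of $N(h-z)$. No such bound is needed below.
\end{remark}

\section{Dirichlet-transmission problem for the anisotropic Navier-Stokes system}

Given the data \eqref{data}, we look for $(u,\pi)\in X\times L^2(\Omega)/\R$ such that
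\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\mathcal L(u,\pi)=\tilde f^\pm+(u^\pm\cdot\nabla)u^\pm,\quad\dv u=g&\text{in }\Omega^\pm,\\[3pt]
{[u]}=\varphi_\Sigma&\text{on }\Sigma,\\[3pt]
\sum_\pm t^\pm\big(u,\pi;\tilde f^\pm+(u^\pm\cdot\nabla)u^\pm\big)=\psi_\Sigma&\text{on }\Sigma,\\[3pt]
\gamma_\pm u=\varphi&\text{on }\Gamma^\pm.
\end{array}\right.
\end{equation}
The fields $(u^\pm\cdot\nabla)u^\pm\in L^{4/3}(\Omega^\pm)^n$ act on $H^1_{\Gamma^\pm}(\Omega^\pm)^n$ by integration.

\subsection{A criterion for existence and uniqueness}

For $v\in X$ and $w,z\in V$ put
\[
B_v(w,z):=b(v,w,z)+b(w,v,z),\qquad \ell_v(z):=\langle\F,z\rangle-a(v,z)-b(v,v,z).
\]

\begin{lemma}\label{L-fixed}
Suppose that $d$ has a lifting $v$ such that $|B_v(w,w)|\le\theta\|\nabla w\|_2^2$ for all $w\in V$, with $\theta<\mu$. Then \eqref{NS} has a solution. The solution is unique if, in addition, $c_0^2\|\ell_v\|_{V'}<(\mu-\theta)^2$.
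\end{lemma}
\begin{proof}
By Lemmas \ref{L-weak} and \ref{L-pressure}, $u$ is the velocity of a solution if and only if $u\in v+V$ and $a(u,z)+b(u,u,z)=\langle\F,z\rangle$ for all $z\in V$. The velocity then determines $\pi$ in $L^2(\Omega)/\R$.

Put $\kappa:=\mu-\theta$ and $\rho:=\|\ell_v\|_{V'}/\kappa$. For $y\in V$ consider the Oseen form
\[
A_y(w,z):=a(w,z)+B_v(w,z)+b(y,w,z).
\]
By \eqref{coer}, \eqref{holder} and \eqref{skew}, it is bounded on $V\times V$ and $A_y(w,w)\ge\kappa\|\nabla w\|_2^2$. The Lax-Milgram theorem gives a unique $Ty\in V$ with $A_y(Ty,\cdot)=\ell_v$, and $\|\nabla Ty\|_2\le\rho$. Expanding $b(v+w,v+w,z)$, we see that $v+w$ is the velocity of a solution exactly when $Tw=w$.

Let $y,y'\in V$ and $e:=Ty-Ty'$. Since $A_y(Ty,e)=A_{y'}(Ty',e)$,
\[
\kappa\|\nabla e\|_2^2\le A_y(e,e)=b(y'-y,Ty',e)\le c_0\rho\,\|y-y'\|_4\|\nabla e\|_2 .
\]
Together with \eqref{sob}, this gives
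\begin{equation}\label{lip}
\|Ty-Ty'\|_4\le c_0^2\kappa^{-2}\|\ell_v\|_{V'}\,\|y-y'\|_4 .
\end{equation}
The ball $\{y\in V:\|\nabla y\|_2\le\rho\}$ is convex and weakly compact in $V$, hence compact in $L^4(\Omega)^n$ by (F2). The map $T$ sends it into itself and is continuous by \eqref{lip}, so it has a fixed point by (F5). Under the additional hypothesis the constant in \eqref{lip} is less than $1$, and $T$ has no other fixed point in $V$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{T-main}
Let $n\in\{2,3\}$, let Assumption \ref{geom} hold, and let $\A$ be as in Section 2. Let the data \eqref{data} be given, with $d=(g,\varphi_\Sigma,\varphi)$. Let $c_0,c_1^*$ be as in \eqref{sob} and $C_\Sigma$ as in Lemma \ref{L-lift}.
\begin{itemize}
\item[(i)] Problem \eqref{NS} has a solution in $X\times L^2(\Omega)/\R$ if some triple $d_0=(g,\varphi_\Sigma,\varphi_0)\in\M$, with the same $g$ and $\varphi_\Sigma$ as $d$, satisfies
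\begin{equation}\label{small1}
\|d_0\|<\tfrac14C_\A^{-1}c_0^{-1}(c_1^*+c_0)^{-1}C_\Sigma^{-1}.
\end{equation}
In particular, it has a solution if $d$ itself satisfies this bound $(d_0=d)$, and also whenever $g=0$ and $\varphi_\Sigma=0$ $(d_0=0)$.
\item[(ii)] Problem \eqref{NS} has exactly one solution in $X\times L^2(\Omega)/\R$ if
\begin{equation}\label{small2}
c_0^2\tn{\F}+\big(c_0^2C_\Sigma\|\A\|+2C_\A^{-1}C_\Sigma c_0(c_1^*+c_0)\big)\|d\|<\tfrac14C_\A^{-2}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Let $v$ be the lifting of $d$ from Lemma \ref{L-lift}, and put
\[
m:=C_\Sigma\|d\|,\qquad\theta:=2c_0(c_1^*+c_0)m .
\]
By \eqref{lift1} and \eqref{sob}, $\|\nabla v\|_2\le\sqrt2\,m$ and $\|v\|_4\le\sqrt2\,c_1^*m$. Hence \eqref{holder} yields
\begin{equation}\label{Bv}
|B_v(w,w)|\le\big(c_0\|v\|_4+c_0^2\|\nabla v\|_2\big)\|\nabla w\|_2^2\le\theta\|\nabla w\|_2^2\qquad\forall\,w\in V.
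\end{equation}

(i) Define $v_0$ and $\theta_0$ in the same way from $d_0$. Condition \eqref{small1} says that $\theta_0<\mu$. The field $v-v_0$ has zero jump and zero divergence, so it is a solenoidal element of $H^1(\Omega)^n$. By Theorem \ref{T-density} there is $z\in V$ such that $h:=v-v_0-z$ satisfies $N(h)<\mu-\theta_0$. The field $v_0+h=v-z$ is a lifting of $d$. We use \eqref{Bv} for $v_0$, and \eqref{LH} together with $b(h,w,w)=0$ for $h$, and obtain
\[
|B_{v_0+h}(w,w)|\le\big(\theta_0+N(h)\big)\|\nabla w\|_2^2\qquad\forall\,w\in V.
\]
Since $\theta_0+N(h)<\mu$, Lemma \ref{L-fixed} gives a solution.

(ii) Condition \eqref{small2} reads $c_0^2(\tn{\F}+\|\A\|m)+2\mu\theta<\mu^2$. In particular, $\theta<\mu$. By \eqref{lift2} and \eqref{holder},
\[
\|\ell_v\|_{V'}\le\tn{\F}+\|\A\|m+2c_0c_1^*m^2 .
\]
As $2c_0^3c_1^*m^2\le\theta^2$, it follows that $c_0^2\|\ell_v\|_{V'}<\mu^2-2\mu\theta+\theta^2=(\mu-\theta)^2$. Lemma \ref{L-fixed} and \eqref{Bv} complete the proof.
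\end{proof}

\begin{remark}
Part (i) with $d_0=d$ and part (ii) form \cite[Theorem 7.5]{KMW}; the constant $C_\Sigma$ is discussed in Appendix \ref{App}. These two statements do not need Theorem \ref{T-density}, since $h=0$ will do. Part (i) with $d_0=0$ is \cite[Theorem 7.2]{KMW}, where \eqref{compat} becomes the necessary condition of zero flux. With the interface omitted, $X=H^1(\Omega)^n$, $v_0=0$ and an arbitrary $\F\in H'$, the same proof gives \cite[Theorem 6.3]{KMW}.
\end{remark}

\begin{remark}
One may always take $\varphi_0(x)=\tau x$, where $n|\Omega|\tau=\int_\Omega g\,dx-\int_\Sigma\varphi_\Sigma\cdot\nu_\Sigma\,d\sigma$. Then $d_0\in\M$ and $\|d_0\|\le C(\|g\|_2+\|\varphi_\Sigma\|_{\Hb})$ with $C=C(\Omega^+,\Omega^-,n)$. Thus, if $g$ and $\varphi_\Sigma$ are small, problem \eqref{NS} is solvable for all forces and for {\it every} Dirichlet datum satisfying \eqref{compat}.
\end{remark}

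\appendix
\section{The constants in the uniqueness conditions}\label{App}

In \cite{KMW}, $C_\Sigma$ is an unspecified constant, depending only on $\Omega^\pm$ and $n$, for which \eqref{lift1} holds. The proof of Theorem 7.5 there also uses \eqref{lift2} with the same constant. For the entrywise norm $\|\A\|$, the direct passage from \eqref{lift1} to \eqref{lift2} costs a dimensional factor. This is why Lemma \ref{L-lift} records both inequalities, and Theorem \ref{T-main} holds for every constant satisfying them. Suppose instead that a constant is fixed for which only \eqref{lift1} is known. Then part (i) is unchanged, because its proof does not use \eqref{lift2}. Part (ii) holds with $\|\A\|$ read as the essential supremum of the operator norm of $\A(x)$ on symmetric matrices. Indeed, for that norm the factor $n^2$ is absent from \eqref{coer}, and \eqref{lift2} follows from \eqref{lift1}.

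Lemma \ref{L-fixed} also gives the uniqueness condition of \cite[Theorem 7.3]{KMW} for $g=0$, $\varphi_\Sigma=0$. Let $c_1$ be an embedding constant of $H^1(\Omega)^n$ into $L^4(\Omega)^n$. As in Lemma \ref{L-lift}, choose $C=C(\Omega,n)$ and a solenoidal extension $v$ of $\varphi$ such that, with $m:=C\|\varphi\|_{H^{1/2}(\partial\Omega)^n}$,
\[
\|v\|_{H^1(\Omega)^n}\le m,\qquad|a(v,z)|\le\|\A\|m\|\nabla z\|_2\quad\forall\,z\in V.
\]
By \eqref{skew} and \eqref{LH} we may take $\theta=c_0c_1m$. Moreover, $|b(v,v,z)|=|b(v,z,v)|\le c_1^2m^2\|\nabla z\|_2$, so $c_0^2\|\ell_v\|_{V'}\le c_0^2(\tn{\F}+\|\A\|m)+\theta^2$. Both hypotheses of Lemma \ref{L-fixed} therefore hold when $c_0^2(\tn{\F}+\|\A\|m)+2\mu\theta<\mu^2$, that is, when
\[
c_0^2\tn{\F}+\big(c_0^2C\|\A\|+C_\A^{-1}Cc_0c_1\big)\|\varphi\|_{H^{1/2}(\partial\Omega)^n}<\tfrac14C_\A^{-2}.
\]

\end{document}
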